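# Saddlepoint expansions for conditional expectations by integration by parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim and Kim expanded $E[\bar X\mid \bar Y=a]$ and $E[\bar X\mid \bar Y\ge a]$, for means of $n$ i.i.d. pairs, using steepest descent and Watson's lemma. We give a short, self-contained proof of their expansions. The only limit we evaluate is the leading-order Gaussian one. All correction terms and their error bounds, including those in Daniels' density formula, then follow by iterating one integration by parts. The same argument covers point conditioning in every dimension and tail conditioning for a positive, negative or zero saddlepoint.

## 1. The theorem

Let $(X,Y)\in\mathbb R\times\mathbb R^d$ have a joint moment generating function that is finite near the origin. As in [9, §2.1], let $Y$ have a bounded density $f$. (Section 4.2 removes boundedness from the tail results.) Let $(\bar X,\bar Y)$ be the mean of $n$ independent copies $(X_j,Y_j)$, and put

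$$\mu=EX,\qquad M(z)=Ee^{z\cdot Y},\qquad K=\log M,\qquad g(z)=\frac{E[Xe^{z\cdot Y}]}{M(z)} .$$

Fix $a\in\mathbb R^d$ with a saddlepoint $\theta$. This means that $\theta$ is an interior point of $\{x\in\mathbb R^d:M(x)<\infty\}$ and $\nabla K(\theta)=a$. In [9], $\theta$ and $g$ are called $\hat\eta$ and $\mathcal K_\gamma$.

Since $X$ has all moments, Hölder's inequality gives $E[|X|e^{x\cdot Y}]<\infty$ for real $x$ near $\theta$. So $g$, like $K$, is analytic in a complex neighbourhood of $\theta$. The matrix $\Sigma=K''(\theta)$ is positive definite, being the covariance matrix of the density
$$f_\theta(y)=e^{\theta\cdot y}f(y)/M(\theta).$$

Write $\Sigma^{jk}$ for the entries of $\Sigma^{-1}$, and let the subscripts $j,k,l,m$ on a function denote partial derivatives. For $h$ analytic near $\theta$, define the number

$$Lh=\frac12\sum_{j,k,l,m}\Sigma^{jk}K_{jkl}(\theta)\,\Sigma^{lm}h_m(\theta)-\frac12\sum_{j,k}\Sigma^{jk}h_{jk}(\theta).$$

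Also put

$$B_n=e^{n(K(\theta)-\theta\cdot a)},\qquad A_n=\frac{B_n}{\sqrt{(2\pi n)^d\det\Sigma}} .$$

When $d=1$, write $\sigma=\sqrt{K''(\theta)}$, $\rho_r=K^{(r)}(\theta)/\sigma^r$ and $\zeta=\theta\sigma$. Then

$$Lh=\frac{\rho_3}{2\sigma}h'(\theta)-\frac{1}{2\sigma^2}h''(\theta).$$

Densities and conditional expectations at a point refer to the continuous versions, which the proof shows to exist for large $n$.

**Theorem.** *There is a constant $c$, depending only on $a$ and the law of $Y$, for which the following hold as $n\to\infty$. If $d=1$, then $c=\rho_4/8-5\rho_3^2/24$.*

**(a)** *In every dimension,*

$$E[\bar X\mid\bar Y=a]=\frac{n^dA_n}{f_{\bar Y}(a)}\Big\{g(\theta)+\frac{c\,g(\theta)+Lg}{n}+O(n^{-2})\Big\},\tag{1}$$

$$E[\bar X\mid\bar Y=a]=g(\theta)+\frac{Lg}{n+c}+O(n^{-2}).\tag{2}$$

**(b)** *Let $d=1$. If $\theta\ne0$, then, with $g,g',g''$ evaluated at $\theta$,*

$$\begin{aligned}E[\bar X\mid \bar Y\ge a]=\mu+\frac{B_n}{\sqrt{2\pi n}\,P(\bar Y\ge a)}\Big\{\frac{g-\mu}{\zeta}+\frac1n\Big[&\frac{g-\mu}{\zeta}\Big(c-\frac{\rho_3}{2\zeta}-\frac1{\zeta^2}\Big)\\&+\frac{g'}{\zeta\sigma}\Big(\frac{\rho_3}2+\frac1\zeta\Big)-\frac{g''}{2\zeta\sigma^2}\Big]+O(n^{-2})\Big\}.\end{aligned}\tag{3}$$

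*If $\theta=0$, then*

$$E[\bar X\mid \bar Y\ge a]=\mu+\frac{g'(0)}{\sigma\sqrt{2\pi n}\,P(\bar Y\ge a)}+O(n^{-3/2}).\tag{4}$$

**(c)** *In every dimension, if all coordinates of $\theta$ are positive and $h(z)=g(z)/(z_1\cdots z_d)$, then*

$$E[\bar X\,\mathbf 1_{\bar Y\ge a}]=A_n\Big\{h(\theta)+\frac{c\,h(\theta)+Lh}{n}+O(n^{-2})\Big\}.$$

Parts (a) and (b) are the main result of Kim and Kim [9], namely Theorems 3.3, 3.7 and 4.1 in the arXiv numbering. For $d\ge2$ they express the coefficients through an implicit change of variables, and Section 4.1 checks that theirs equal ours.

Part (c) is a by-product. For $d=2$, Theorem 4.3 of [9] gives a different formula for the same quantity, with additive error $O(n^{-1})$. We do not rederive that formula. For fixed $a$, which is the regime considered here, the quantity is exponentially small and (c) is sharper.

## 2. Previous work and what is new

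Daniels [3] expanded $f_{\bar Y}(a)$. The leading term $g(\theta)$ in (2) is classical: see Zabell [14] and Diaconis and Freedman [4], and, in risk management, Martin, Thompson and Browne [12]. Martin [11] treated the tail expectation when $X=Y$.

The only proof of (1)–(4) that I know is the one in [9]. It runs as follows.

1. Derive inversion formulas by two changes of measure and a truncation of $X$.
2. Deform the contour onto a path of steepest descent.
3. Change variables to make the exponent quadratic, and revert the resulting power series, quoting [10].
4. Apply Watson's lemma, in a univariate or multivariate form, and quote Daniels' formula.
5. For the tail, expand a second series and treat $\theta>0$, $\theta<0$ and $\theta=0$ separately.

The other standard route to saddlepoint formulas is a tilted Edgeworth expansion [8]. To reach an error $O(n^{-2})$, it needs three correction terms in powers of $n^{-1/2}$, a bound on the remainder, and cancellation of the odd terms.

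**What is new** is a proof that uses none of these devices and quotes no asymptotic expansion. One recursion gives every coefficient and every error term. Applied to the exponent itself, the recursion also proves Daniels' formula. Parts (a), (b) and (c) are then instances of a single statement about convolutions. The proof also extends (2) to all orders; see (11).

The ingredients have precedents. Generating asymptotic series by repeated integration by parts is Bleistein's idea [2], usually applied after the exponent has been put in normal form. Division by the gradient of the phase is familiar from stationary phase [7, §7.7], and Gwilliam and Johnson-Freyd [5] give a formal-series version for ratios of integrals. Differentiating a normalizing constant in the large parameter is standard in statistical mechanics. The Fourier representation of conditional expectations goes back to Bartlett [1]. The centring in the proof of (b) is that of Hoeffding's covariance identity [6], and it corresponds to the subtraction of the pole in [9, 11].

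## 3. Proof

We write $\varepsilon_n$ for any quantity that tends to zero exponentially fast.

### 3.1. The recursion

Let $\psi(z)=K(z)-K(\theta)-a\cdot(z-\theta)$. Then
$$\psi(\theta+it)=-\tfrac12t^\top\Sigma t+O(|t|^3).$$
So there is $b>0$ such that $\operatorname{Re}\psi(\theta+it)\le-b|t|^2$ on a small cube $Q=[-\delta,\delta]^d$. For $h$ analytic near $\theta$ and *real* $n\ge1$, put

$$J_n(h)=\Big(\frac n{2\pi}\Big)^{d/2}\sqrt{\det\Sigma}\int_Q h(\theta+it)\,e^{n\psi(\theta+it)}\,dt .$$

Each argument below involves finitely many functions. We fix $\delta$ so small that all of them are analytic near $\theta+iQ$.

**Lemma 1.** *There is a constant $c$, depending only on $\psi$, such that*
$$J_n(h)=h(\theta)+\frac{c\,h(\theta)+Lh}{n}+O(n^{-2}).$$
*If $d=1$, then $c=\rho_4/8-5\rho_3^2/24$.*

**Proof.** *Step 1: the leading term.* Substitute $t=s/\sqrt n$. The integrand is at most a constant times $e^{-b|s|^2}$ in modulus, and it tends to $h(\theta)e^{-s^\top\Sigma s/2}$. By dominated convergence,

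$$J_n(h)\to h(\theta).\tag{5}$$

*Step 2: integration by parts.* Choose a vector field $u=(u^1,\dots,u^d)$, analytic near $\theta$, with

$$h-h(\theta)=u\cdot\nabla\psi,\qquad\text{and put}\qquad Th=-\operatorname{div}u.\tag{6}$$

For $d=1$ this is just $u=(h-h(\theta))/\psi'$, which is analytic because $\psi'$ has a simple zero at $\theta$. In general, the inverse function theorem lets us write $h=H(\nabla\psi)$ with $H$ analytic near $0$, and $u=\int_0^1(\nabla H)(s\nabla\psi)\,ds$ works.

By (6),
$$\Big(h-h(\theta)-\frac{Th}n\Big)e^{n\psi}=\frac1n\operatorname{div}\big(ue^{n\psi}\big).$$
The integral of the right side over $\theta+iQ$ is a boundary term, and $|e^{n\psi}|\le e^{-nb\delta^2}$ on the boundary. Hence
$$J_n(h)=h(\theta)J_n(1)+\frac1nJ_n(Th)+\varepsilon_n .$$
Apply this $r$ times. Since $J_n(T^rh)$ is bounded by (5), we get

$$J_n(h)=J_n(1)\sum_{k=0}^{r-1}\frac{(T^kh)(\theta)}{n^k}+O(n^{-r}).\tag{7}$$

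As $J_n(1)\to1$, this also shows that the numbers $(T^kh)(\theta)$ do not depend on the choices of $u$.

To find the first coefficient, differentiate (6) once and twice at $\theta$:
$$h_m=\sum_l u^lK_{lm},\qquad h_{jk}=\sum_l\big(u^l_jK_{lk}+u^l_kK_{lj}+u^lK_{jkl}\big).$$
The first identity gives $u^l=\sum_m\Sigma^{lm}h_m$. Multiplying the second by $\Sigma^{jk}$ and summing gives
$$\sum_{j,k}\Sigma^{jk}h_{jk}=2\operatorname{div}u+\sum_{j,k,l}\Sigma^{jk}K_{jkl}u^l.$$
Thus $(Th)(\theta)=Lh$.

*Step 3: the normalization.* Put $c=-(T^2\psi)(\theta)$. Differentiate $J_n(1)$ in $n$, and use (7) with $h=\psi$ and $r=3$. Since $\psi(\theta)=0$ and $L\psi=-d/2$,

$$\frac{\partial}{\partial n}J_n(1)=\frac d{2n}J_n(1)+J_n(\psi)=-\frac c{n^2}J_n(1)+O(n^{-3}).$$

Integrating from $n$ to $\infty$ and using (5) gives $J_n(1)=1+O(n^{-1})$. Inserting this on the right and integrating again gives
$$J_n(1)=1+\frac cn+O(n^{-2}).$$
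The expansion in the lemma now follows from (7) with $r=2$.

*The value of $c$ for $d=1$.* The operator $T$ keeps its form in the variable $x=\sigma(z-\theta)$. In this variable $\psi=x^2/2+\rho_3x^3/6+\rho_4x^4/24+\cdots$, so
$$\frac{\psi}{d\psi/dx}=\frac x2-\frac{\rho_3}{12}x^2+\frac{\rho_3^2-\rho_4}{24}x^3+\cdots,\qquad T\psi=-\frac12+\frac{\rho_3}6x+\frac{\rho_4-\rho_3^2}8x^2+\cdots .$$
Therefore
$$c=-L(T\psi)=-\frac{\rho_3^2}{12}+\frac{\rho_4-\rho_3^2}8=\frac{\rho_4}8-\frac{5\rho_3^2}{24}.\qquad\square$$

### 3.2. Fourier inversion

**Lemma 2.** *Let $w:\mathbb R^d\to\mathbb R$ be such that $W(z)=\int e^{z\cdot y}w(y)\,dy$ converges absolutely for real $z$ near $\theta$. Put $h=W/M$. For large $n$, the convolution $w_n=w*f^{*(n-1)}$ has a continuous version, and*

$$w_n(na)=A_n\big(J_n(h)+\varepsilon_n\big)=A_n\Big\{h(\theta)+\frac{c\,h(\theta)+Lh}{n}+O(n^{-2})\Big\}.\tag{8}$$

**Proof.** Let $\varphi(t)=M(\theta+it)/M(\theta)$ be the characteristic function of the density $f_\theta$. It is continuous, has modulus less than $1$ for $t\neq0$, and vanishes at infinity. So $\lambda=\sup_{t\notin Q}|\varphi(t)|<1$.

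Pick $q\in(1,2]$ with $M(q\theta)<\infty$. Since $f$ is bounded, $\int f_\theta^q\le \text{const}\cdot M(q\theta)<\infty$. By the Hausdorff–Young inequality, $\varphi\in L^p$ for $p=q/(q-1)$.

The integrable function $e^{\theta\cdot y}w_n(y)$ has Fourier transform $W(z)M(z)^{n-1}$, where $z=\theta+it$. As $W(\theta+it)$ is bounded, this transform is integrable for $n\ge p+1$. Fourier inversion gives the continuous version, and

$$w_n(na)=\frac1{(2\pi)^d}\int_{\mathbb R^d}W(z)M(z)^{n-1}e^{-nz\cdot a}\,dt.\tag{9}$$

On $Q$ the integrand equals $B_nh(z)e^{n\psi(z)}$, so $Q$ contributes exactly $A_nJ_n(h)$. Off $Q$ its modulus is at most a constant times $B_n\lambda^{n-1-p}|\varphi(t)|^p$, which contributes $A_n\varepsilon_n$. Lemma 1 gives the second equality in (8). $\square$

### 3.3. Proof of the theorem

Let $S_n=Y_1+\dots+Y_n$. By symmetry, $E[\bar X\mathbf 1_{S_n\in C}]=E[X_1\mathbf 1_{S_n\in C}]$ for every Borel set $C$. Convolving with $f^{*(n-1)}$ adds the independent sum $Y_2+\dots+Y_n$ to $Y_1$. It remains to choose $w$.

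**(a)** Take $w(y)=E[X\mid Y=y]f(y)$. Then $h=g$, and $w_n$ is the density of the signed measure $C\mapsto E[\bar X\mathbf 1_{S_n\in C}]$. Thus
$$n^dw_n(na)=f_{\bar Y}(a)\,E[\bar X\mid\bar Y=a],$$
and (8) is (1). Taking $X=1$ gives Daniels' formula
$$f_{\bar Y}(a)=n^dA_n\{1+c/n+O(n^{-2})\}.$$
In particular $f_{\bar Y}(a)>0$ for large $n$. Substituting this in (1) gives (2).

**(b)** Take
$$w(y)=E[(X-\mu)\mathbf 1_{Y\ge y}]=E\big[(X-\mu)(\mathbf 1_{Y\ge y}-\mathbf 1_{0\ge y})\big].$$
The difference of indicators vanishes unless $y$ lies between $0$ and $Y$, and then $e^{xy}\le1+e^{xY}$ for real $x$. So, for $x$ near $\theta$, Hölder's inequality gives
$$\int e^{xy}|w(y)|\,dy\le E\big[|X-\mu|\,|Y|\,(1+e^{xY})\big]<\infty.$$
By Fubini's theorem $W(z)=E[(X-\mu)(e^{zY}-1)/z]$. Hence, whatever the sign of $\theta$,

$$h(z)=\frac{g(z)-\mu}{z},\qquad h(0)=g'(0).\tag{10}$$

The function $w_n(s)=E[(\bar X-\mu)\mathbf 1_{S_n\ge s}]$ is continuous because $S_n$ has a density. So (8) expands the numerator in
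$$E[\bar X\mid\bar Y\ge a]=\mu+\frac{w_n(na)}{P(\bar Y\ge a)} .$$
For $\theta\ne0$, we obtain (3) by inserting $A_n=B_n/(\sigma\sqrt{2\pi n})$ and
$$h'(\theta)=\frac{g'}\theta-\frac{g-\mu}{\theta^2},\qquad h''(\theta)=\frac{g''}\theta-\frac{2g'}{\theta^2}+\frac{2(g-\mu)}{\theta^3}.$$
For $\theta=0$ we have $B_n=1$, and $P(\bar Y\ge a)\to\frac12$ by the central limit theorem. With (10), this gives (4).

**(c)** Take $w(y)=E[X\mathbf 1_{Y\ge y}]$. When all coordinates of $z$ have positive real part,
$$\int_{y\le Y}e^{z\cdot y}\,dy=\frac{e^{z\cdot Y}}{z_1\cdots z_d}.$$
So $W$ converges absolutely near $\theta$, and $h=g/(z_1\cdots z_d)$. The function $w_n(s)=E[\bar X\mathbf 1_{S_n\ge s}]$ is continuous, and (8) is the claim. $\blacksquare$

**Remark (all orders).** Combining (7) with the first equality in (8) gives, for every $r$,

$$E[\bar X\mid\bar Y=a]=\sum_{k=0}^{r-1}\frac{(T^kg)(\theta)}{n^k}+O(n^{-r}).\tag{11}$$

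The proof used nothing about $X$ except that all its moments are finite. As a check, let $Y$ be standard exponential and $X=Y^2$. Then $K'=1/(1-z)$ and $g=2(K')^2$, so $u=2(K'+a)$ and $Tg=-g$. The series in (11) is $2a^2\sum_k(-1/n)^k$, which sums to the exact value $2a^2n/(n+1)$.

## 4. Complements

The theorem is now proved. This section matches our notation with that of [9] and examines the boundedness assumption.

### 4.1. Kim and Kim's multivariate coefficients

Theorem 4.1 of [9] is stated using analytic local coordinates $z=\eta(\omega)$. After a translation of $\omega$, they satisfy $\eta(0)=\theta$ and $\psi(\eta(\omega))=\frac12\omega\cdot\omega$. Their Jacobian determinant $D$ has $D(0)=(\det\Sigma)^{-1/2}$. With everything evaluated at $\omega=0$, the coefficients in [9] are the numbers

$$\beta=-\frac{\Delta D}D,\qquad\beta^{j}=-\Delta\eta^j-2\,\frac{\nabla\eta^j\cdot\nabla D}D,\qquad\beta^{jk}=-\nabla\eta^j\cdot\nabla\eta^k .$$

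The two formulas of that theorem are exactly (1) and (2), provided that

$$2Lg=\sum_j\beta^jg_j(\theta)+\sum_{j,k}\beta^{jk}g_{jk}(\theta)\qquad\text{and}\qquad 2c=\beta.\tag{12}$$

To check (12), write $u\circ\eta=\eta'v$. By the change-of-variables formula for the divergence, (6) becomes
$$h\circ\eta-h(\theta)=v\cdot\omega,\qquad (Th)\circ\eta=-D^{-1}\operatorname{div}(Dv).$$

First take $h=g$ and put $G=g\circ\eta$. At $0$ we have $v=\nabla G$ and $2\operatorname{div}v=\Delta G$. So $2Lg=-\Delta G-2\nabla G\cdot\nabla D/D$, and the chain rule gives the first identity.

For $h=\psi$ take $v=\omega/2$, so that $(T\psi)\circ\eta=-d/2-\omega\cdot\nabla D/(2D)$. For $h=T\psi$ we may then take $v=-\nabla D/(2D)$. This gives $(T^2\psi)(\theta)=\Delta D(0)/(2D(0))$, which is the second identity.

### 4.2. Unbounded densities

Boundedness of $f$ is assumed in [9, §2.1] but is not repeated in the theorem statements there. We used it only to obtain $\varphi\in L^p$ for some finite $p$.

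*Formula (1) needs some such condition.* Let $f(y)=1/(|y|\log^2|y|)$ on $|y|<e^{-2}$, and let $a=0$. For every $n$ and all small $s>0$,
$$P(|\bar Y|\le s)\ge\big(2/\log(1/s)\big)^n.$$
Thus $P(|\bar Y|\le s)/s\to\infty$ as $s\to0$, and the density of $\bar Y$ is infinite at $0$. So (1) fails for $X\sim N(1,1)$ independent of $Y$.

*Parts (b) and (c) hold for every density $f$.* We use a truncation that goes back to Prokhorov [13]. In both parts, $e^{\theta\cdot y}w(y)$ is bounded as well as integrable. The bound is $E[|X-\mu|(1+e^{\theta Y})]$ in (b) and $E[|X|e^{\theta\cdot Y}]$ in (c).

Let $\tilde f=f\mathbf 1_{f_\theta>R}$ and $\tilde M(z)=\int e^{z\cdot y}\tilde f(y)\,dy$, with $R$ so large that $\tilde M(\theta)\le M(\theta)/2$. By Plancherel's theorem, $W$ and $M-\tilde M$ are square integrable on $\theta+i\mathbb R^d$.

In the proof of Lemma 2, replace $w_n$ by $w_n-w*\tilde f^{*(n-1)}$. This function is continuous, since after multiplication by $e^{\theta\cdot y}$ it is the convolution of a bounded function with an integrable one. Its transform satisfies

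$$\big|W(M^{n-1}-\tilde M^{n-1})\big|\le n\,|W|\,|M-\tilde M|\,\max(|M|,|\tilde M|)^{n-2},$$

and $|W|\,|M-\tilde M|$ is integrable by Cauchy–Schwarz. So Fourier inversion applies.

Off $Q$ the maximum is at most $\max(\lambda,\frac12)M(\theta)$, so that region again contributes $A_n\varepsilon_n$. The replacement changes both $w_n(na)$ and the part of (9) over $Q$ by $O(2^{-n}B_n)$. Hence (8) still holds, and with it (b) and (c).
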